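# Existence threshold and spectral stability of solitons in the nonlinear Schrödinger equation with a pseudo-Raman term and linearly varying dispersion

Claude

*Autonomous unpublished manuscript*

Stationary solitons are studied in the extended nonlinear Schrödinger equation (NLSE) of Gromov & Malomed, in which a pseudo-stimulated-Raman-scattering (PSRS) term competes with linearly decreasing second-order dispersion (SOD). These solitons were known in an approximate form, for a weak SOD gradient and one equilibrium value $\mu_*$ of the PSRS coefficient $\mu$. We prove, with no smallness assumption, that $\mu_*$ is a sharp threshold. At a given frequency there is no soliton for $\mu\le\mu_*$, while exact solitons exist for every $\mu_*<\mu<8\mu_*/5$. Close to the threshold we find how $\mu-\mu_*$ fixes the position of the soliton, prove that every soliton is spectrally stable, and obtain the frequency of its slow internal mode.

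## 1. Introduction

An envelope soliton keeps its shape because nonlinear compression offsets dispersive spreading (Zakharov & Shabat 1972). For short optical pulses, stimulated Raman scattering upsets this state by steadily shifting the spectrum (Mitschke & Mollenauer 1986; Gordon 1986).

Gromov & Malomed (2013), hereafter GM, showed that coupling to damped low-frequency waves produces a similar effect in the spatial domain, and that a linearly decreasing SOD can compensate it. They derived moment equations, calculated the first-order correction to the sech profile at $\mu=\mu_*$, and observed robust pulses in simulations. Later work added losses and exponential SOD (Gromov & Malomed 2014), third-order dispersion (Aseeva *et al.* 2016), a second component (Gromov, Malomed & Tyutin 2018), and external potentials (Gromov & Malomed 2020). It also rests on approximate solutions and simulations. To our knowledge, neither existence nor stability of the GM soliton has been proved.

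Both questions are addressed here. The PSRS term is not Hamiltonian, so variational arguments and the Vakhitov–Kolokolov criterion do not apply. We prove existence by shooting, following the scheme of Berestycki, Lions & Peletier (1981), and nonexistence by constructing an explicit invariant region. The stability proof uses the exact solutions of the linearized NLSE (Kaup 1990). It must also exclude complex eigenvalues emerging from the continuous spectrum, a possibility studied in other settings by Kapitula & Sandstede (2002) and Cuccagna & Pelinovsky (2005).

Section 2 reduces the model to a radial equation. The threshold is established in Section 3 and stability in Section 4. Section 5 gives the conclusions.

## 2. The basic equation and integral relations

The GM model is

$$2iU_t+(qU_\xi)_\xi+2\alpha|U|^2U+\mu U(|U|^2)_\xi=0,\qquad q=q_0-\beta\xi,\quad \alpha,\beta>0. \tag{1}$$

Fix a frequency $\Omega>0$. In the region $q\ge0$, make the classical square-root change of coordinate and rescale:

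$$r=\frac{\sqrt{8\Omega q}}{\beta},\qquad \tau=\Omega t,\qquad U=\sqrt{\frac\Omega\alpha}\,u,\qquad \kappa=\frac{4\mu\Omega}{\alpha\beta}.$$

With $\nu\equiv1/r$ and $\Delta\equiv\partial_r^2+\nu\partial_r$, Eq. (1) becomes

$$iu_\tau+\Delta u+|u|^2u-\tfrac12\kappa\nu\,u(|u|^2)_r=0. \tag{2}$$

The wave action is proportional to $\int|u|^2r\,dr$. Stationary states $u=\varphi(r)e^{i\tau}$, with real $\varphi$, obey

$$\varphi''+\nu h\varphi'-\varphi+\varphi^3=0,\qquad h\equiv1-\kappa\varphi^2. \tag{3}$$

The equilibrium value of GM is $5\beta/(8A_0^2)$, where the amplitude $A_0$ satisfies $\Omega=\alpha A_0^2/2$. Thus

$$\mu_*=\frac{5\alpha\beta}{16\,\Omega},\qquad \frac{\mu}{\mu_*}=\frac{4\kappa}{5}. \tag{4}$$

Their zero-order profile is $\varphi_0(x)=\sqrt2\,\operatorname{sech}x$. We write $T\equiv\tanh x$.

**Definition.** A function is *regular* if it is continuously differentiable in $q$ up to $q=0$. A *soliton* is a positive regular solution of Eq. (3) with $a\equiv\varphi(0)<1$, which increases on $(0,R)$ and decreases to zero on $(R,\infty)$.

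The condition $a<1$ places the zero-dispersion point in the tail: the intensity there is below half the peak value of $\varphi_0^2$.

The half-line $q\ge0$ is the appropriate domain. No wave action flows through $q=0$, and no decaying stationary field on $q<0$ has finite action. Indeed, with $r=\sqrt{-8\Omega q}/\beta$, the equation there is $\varphi''+\nu h\varphi'+\varphi-\varphi^3=0$. If $\varphi\to0$ and $\varphi\not\equiv0$, then $H=\varphi'^2/2+\varphi^2/2-\varphi^4/4$ is eventually positive and obeys $H'\ge-2\nu H$. Hence $\int(\varphi^2+\varphi'^2)r\,dr=\infty$. If the action were finite, the identity $(r\varphi\varphi'-\kappa\varphi^4/4)'=r(\varphi'^2-\varphi^2+\varphi^4)$ would give $r\varphi\varphi'\to+\infty$, contradicting the decay.

From now on $\kappa<2$ and $0<a\le1$. In terms of $s=r^2/4$, regular solutions of Eq. (3) satisfy

$$\varphi_s(s)=\int_0^1\sigma^{-\kappa a^2/2}\Big[\varphi-\varphi^3+\tfrac\kappa2(\varphi^2-a^2)\varphi_s\Big](\sigma s)\,d\sigma. \tag{5}$$

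For small $s$ this is a contraction. Therefore each $(a,\kappa)$ determines a unique regular solution, which depends continuously on these parameters. For $a<1$,

$$\varphi''(0)=ac,\qquad c=\frac{1-a^2}{2-\kappa a^2}\in(0,\tfrac12).$$

Introduce $E=\varphi'^2/2-\varphi^2/2+\varphi^4/4$ and $w=\varphi'/\varphi$. They obey

$$E'=-\nu h\varphi'^2,\qquad w'=1-\varphi^2-w^2-\nu hw. \tag{6}$$

If $\varphi>0$ and $\varphi\to0$, the second equation becomes $w'=1-w^2+o(1)(1+|w|)$. Its global solutions tend to $\pm1$, so decay forces $w\to-1$. As long as $\varphi$ increases from $r=0$,

$$(w-cr)'+\nu h(w-cr)=-(\varphi^2-a^2)(1-\kappa c)-w^2\le0.$$

The integrating factor behaves as $r^{1-\kappa a^2}$ at the origin. Therefore, on this interval,

$$0\le w\le cr,\qquad \varphi^2\le a^2e^{cr^2}. \tag{7}$$

Finally, define $\Phi(\varphi)$ by $d\Phi/d\varphi=h(2\varphi-\varphi^3)$ and $\Phi(0)=0$. Differentiation with respect to $r$ gives

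$$\big(4rE+(2\varphi-\varphi^3)\varphi'\big)'=(4\kappa-5)\varphi^2\varphi'^2+4E\varphi^2-\nu\Phi',$$

$$8(Ew)'=-4E\varphi^2-16E^2/\varphi^2-24\nu hwE-4\nu\Phi'.$$

Adding these and integrating, we obtain an exact balance relation for every soliton:

$$(4\kappa-5)\int_0^\infty\varphi^2\varphi'^2dr=\int_0^\infty\Big(\frac{16E^2}{\varphi^2}+24\nu hwE+5\nu\Phi'\Big)dr. \tag{8}$$

## 3. Analytical results for stationary solitons

**Theorem 1.**

(a) *For $\kappa\le5/4$ there is no soliton.*

(b) *For every $5/4<\kappa<2$ there is a soliton.*

(c) *For any sequence of solitons with $\kappa\downarrow5/4$, one has $R\to\infty$, $\varphi(R+x)\to\varphi_0(x)$, and*

$$\kappa=\frac54+\frac{803}{672\,R^2}+o(R^{-2}). \tag{9}$$

### 3.1. Nonexistence at and below the threshold

Let $\kappa\le5/4$. Put $z=\varphi^2/2$ and $\Theta=z-Z(w,\nu)$, where

$$Z=1-w^2+j,\qquad j=-\nu w^3-\frac{\nu^2}{24}(5+5w^2+26w^4).$$

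Using $z'=2wz$, $\nu'=-\nu^2$ and Eq. (6), we find

$$\Theta'=D+\Gamma\Theta+(\tfrac52-2\kappa)\,\nu z\,wZ_w,\qquad \Gamma=2w+(2-\tfrac52\nu w)Z_w, \tag{10}$$

$$D=\big((1-w^2)j\big)_w+2jj_w+\tfrac12\nu w(j_w-2w)(5w^2-3-5j)+\nu^2j_\nu.$$

The last term in the equation for $\Theta'$ is nonpositive, because

$$wZ_w=-w^2\big(2+3\nu w+\tfrac{13}3\nu^2w^2+\tfrac5{12}\nu^2\big)\le0.$$

In $D$, the terms of orders $\nu$ and $\nu^2$ cancel. With $y=w^2$, what remains is

$$D=-\frac{\nu^3}{1152}\big[96P_1-4\nu wP_2+5(\nu w)^2P_3\big], \tag{11}$$

$$\begin{aligned}P_1&=5-5y-52y^2+103y^3,\\ P_2&=50+120y+30y^2-2756y^3,\\ P_3&=50+570y+780y^2+2704y^3.\end{aligned}$$

For $y\ge0$, comparison of coefficients gives $|P_2|\le\frac{24}{23}P_3$. Moreover,

$$115P_1+P_2=10(15y-7)^2(4y+1)+89y^3+(200y^2-315y+135)>0,$$

$$115P_1-P_2=10(3y-1)^2(160y+39)+201y^3+80y^2+45y+135>0,$$

where the quadratic $200y^2-315y+135$ has negative discriminant. Thus $P_1>0$ and $P_2^2<120P_1P_3$. The bracket in Eq. (11), viewed as a quadratic in $\nu w$, is therefore positive. Hence $D<0$ for all $w$ and all $\nu>0$.

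Suppose a soliton exists and $\Theta<0$ at some point. By Eq. (10), $\Theta$ stays negative afterwards, with $\Theta'<\Gamma\Theta$. As $r\to\infty$, we have $w\to-1$ and $\Gamma\to2$, so $\Theta\to-\infty$. This is impossible, since $z\to0$ and $Z\to0$.

It remains to show that $\Theta<0$ at $r=\min(1,R)$. The definition of $c$ gives

$$a^2=\frac{1-2c}{1-\kappa c}\le Y(c)\equiv\frac{1-2c}{1-5c/4}\le e^{-3c/4}.$$

If $R\le1$, then $\varphi(R)>1$ and Eq. (7) force $R^2>3/4$. Consequently $z(R)\le e^{1/8}/2<13/18\le Z(0,1/R)$.

If $R>1$, then at $r=1$ we have $0\le w\le c$. This gives $Z\ge19/24-2c^2$ and $z\le e^cY(c)/2$. There are two cases.

- For $c\le1/3$, we have $z+2c^2\le e^{1/12}/2+2/9<19/24$.
- For $1/3\le c\le1/2$, we have $Y(1/3)=4/7$ and $Y'<-2$. Hence $z+2c^2\le\frac56\big[\frac47-2(c-\frac13)\big]+2c^2$. This convex function equals $44/63<19/24$ at both endpoints.

Thus $\Theta<0$ in every case, and part (a) is proved. ∎

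### 3.2. Existence above the threshold

Let $5/4\le\kappa<2$ and $0<a<1$. Positive extrema of $\varphi$ are nondegenerate, since otherwise $\varphi\equiv1$. Maxima lie above 1 and minima below 1.

Call a solution *returning* if its first maximum is followed by a positive minimum, and *crossing* if from that maximum it decreases through zero. Both properties are open in $(a,\kappa)$.

**Lemma 1.** *If $(a,\kappa)$, with $0<a<1$, is a limit of parameters of returning solutions or solitons, then its solution is returning or is a soliton.*

*Proof.* First, a solution with first maximum $\varphi(R)>3$ is crossing. Indeed, Eq. (7) gives $R>1$. On the descent, $E$ does not decrease until $\varphi=\kappa^{-1/2}<1$, so at that level $P\equiv-\varphi'>5$. Afterwards $dP/d(-\varphi)\ge-1/P-1$, which keeps $P>1$ down to $\varphi=0$.

The limiting solution is therefore at most 3 while it initially increases. A positive, bounded, eventually monotone solution is global and tends to 0 or 1. The limit 1 is impossible. To see this, note that $v=(\varphi-1)/(a-1)$ solves

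$$v''+\nu hv'+\varphi(\varphi+1)v=0. \tag{12}$$

This equation would approach $v''+2v=0$, so $v$ would oscillate.

Hence the solution has a first maximum. By openness it is not crossing. If it is not returning either, it decreases to zero. ∎

**Lemma 2.** *Consider a sequence of returning solutions or solitons with $a\to0$ and $\kappa\to\bar\kappa\in[5/4,2)$. Then $\bar\kappa=5/4$ and $R\to\infty$. With $x=r-R$, locally uniformly,*

$$\varphi\to\varphi_0,\qquad \varphi'\to\varphi_0',\qquad RE\to T^3(1-T^2). \tag{13}$$

*For solitons, there is a constant $C$ independent of $R$ such that*

$$\varphi\le Ce^{-|x|/2},\qquad |\varphi'|\le C\min(r,1)\,\varphi. \tag{14}$$

*Proof.* Let $r_1$ be the first point where $\varphi=1/2$. On $(0,r_1)$ we have $1/2\le h\le1$, so Eqs. (6) and (7) give $w\le\min(r/2,1)$. In particular, $r_1\to\infty$.

On this interval, $w'\ge1/4$ whenever $r\ge2$ and $w\le1/2$. Thus $w\ge1/2$ on $[4,r_1]$, and $\varphi\le Ce^{-(r_1-r)/2}$. It follows that $E(0)=O(e^{-r_1})$ and $E(r_1)=O(1/r_1)$.

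Therefore $\varphi(r_1+\cdot)$ converges to a zero-energy solution of $\varphi''=\varphi-\varphi^3$, which is a translate of $\varphi_0$. In particular, $R-r_1$ is bounded.

Let $\rho$ be the position of the first minimum after $R$, with $\rho=\infty$ for a soliton. For large fixed $X$, $E$ decreases on $(R+X,\rho)$, so $\varphi'$ is bounded there. Since $\varphi$ is monotone,

$$R\int_{R+X}^\rho\nu\varphi'^2dr\le C\varphi(R+X).$$

The corresponding integral over $(0,R-X)$ is also uniformly small for large $X$, by the exponential bound. Hence

$$RE(\rho)\to-\int_{-\infty}^\infty(1-\bar\kappa\varphi_0^2)\varphi_0'^2dx=\tfrac{16}{15}\big(\bar\kappa-\tfrac54\big).$$

As $E(\rho)\le0$, we conclude that $\bar\kappa=5/4$. Integrating only up to $x$ gives the limit of $RE$ in Eq. (13).

In the right tail of a soliton, where $\varphi\le1/2$, we have $-2<w<-1/2$. Otherwise Eq. (6) would drive $w$ to positive values, or to $-\infty$ at finite $r$. This completes the proof of Eq. (14). ∎

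As $a\to1$, Eq. (5) shows that the function $v$ in Eq. (12) converges to the regular solution of

$$v''+(1-\kappa)\nu v'+2v=0,\qquad v(0)=1.$$

This is a multiple of $r^{\kappa/2}J_{-\kappa/2}(\sqrt2r)$, which oscillates with nondegenerate extrema. So all solutions with $a$ close to 1 are returning, locally uniformly in $\kappa<2$.

Now fix $5/4<\kappa<2$. Let $a_*$ be the infimum of those $a$ for which every initial value in $(a,1)$ is returning. We have just shown that $a_*<1$, and Lemma 2 gives $a_*>0$. By openness, $a_*$ is not returning. By Lemma 1, it gives a soliton. This proves part (b). ∎

### 3.3. The vicinity of the threshold

Take a sequence of solitons with $\kappa\downarrow5/4$. The values $a$ cannot accumulate at 1, because solutions there are returning. By Lemma 1, an accumulation point in $(0,1)$ would give either a soliton at $\kappa=5/4$ or a returning solution. The first is excluded by part (a), and the second by openness. Thus $a\to0$, and Lemma 2 applies.

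Put $\delta=1/R$. Equations (6) and (14), with the monotonicity of $\varphi$, give

$$|E|\le C\delta\varphi^2\ \ (r\ge R),\qquad |E|\le C\delta\varphi^2+C\varphi^2(R/2)\ \ (R/2\le r\le R).$$

The term $\varphi^2(R/2)$ and the interval $r<R/2$ make exponentially small contributions to Eq. (8). Integrate its last term by parts and use Eq. (13). By dominated convergence, the right-hand side divided by $\delta^2$ tends to

$$8\int_{-1}^1T^6dT-12\int_{-1}^1T^4(5T^2-3)\,dT+5\int_{-\infty}^\infty\Big(\varphi_0^2-\frac78\varphi_0^4+\frac5{24}\varphi_0^6\Big)dx.$$

This equals $\frac{16}7-\frac{96}{35}+\frac{50}9=\frac{1606}{315}$. Since $\int\varphi_0^2\varphi_0'^2dx=16/15$, Eq. (9) follows. ∎

Let $q_c$ be the SOD coefficient at the peak. In the original variables, Eq. (9) reads

$$\frac{\mu}{\mu_*}=1+\big(1+o(1)\big)\frac{803}{6720}\,\frac{\beta^2}{\Omega q_c}. \tag{15}$$

The example of GM has $\beta=1/10$, $\Omega=1/2$ and $q_c\approx1$, so that $R\approx20$. The leading correction is then about $0.24\%$, consistent with the accuracy of their approximation.

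## 4. Stability of the solitons

Perturb the soliton as $u=e^{i\tau}(\varphi+p_1+ip_2)$, and seek complexified modes $(p_1,p_2)=(f,-ig)e^{-i\omega\tau}$. Equation (2) yields

$$L_+f=\omega g,\qquad L_-g=\omega f,\qquad L_\pm=-\Delta+1-V_\pm, \tag{16}$$

$$V_+f=3\varphi^2f-\kappa\nu(\varphi^2f)',\qquad V_-g=(\varphi^2-\kappa\nu\varphi\varphi')g.$$

Eigenfunctions are required to be regular and square integrable with weight $r$. The continuous spectrum occupies the real rays $|\omega|\ge1$.

**Theorem 2.** *There are $\varepsilon_0,\omega_0>0$ such that, for every soliton with $5/4<\kappa<5/4+\varepsilon_0$, all eigenvalues of Eq. (16) are real. The only eigenvalues with $0<|\omega|\le\omega_0$ are a pair $\pm\omega_1$, and $R\omega_1\to\sqrt{8/3}$ as $\kappa\downarrow5/4$.*

We argue along an arbitrary sequence of solitons with $\kappa\downarrow5/4$, so that Eqs. (13) and (14) hold. Eigenvalues are symmetric under $\omega\to-\omega$ and $\omega\to\bar\omega$, so we take $\operatorname{Re}\omega\ge0$ and $\operatorname{Im}\omega\ge0$.

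### 4.1. Preliminary estimates

Set $A=(f+g)/2$, $B=(f-g)/2$, $m_1^2=1-\omega$ and $m_2^2=1+\omega$, with $\operatorname{Re}m_j\ge0$. Then

$$(-\Delta+m_1^2)A=W_1,\qquad(-\Delta+m_2^2)B=W_2,\qquad W_{1,2}=\tfrac12(V_+f\pm V_-g). \tag{17}$$

Off the continuous spectrum, eigenfunctions and their derivatives decay exponentially, at any rate below $\min_j\operatorname{Re}m_j$.

Write $[F]=|F|+(1+\nu)|F'|$, and let $X_\theta$ be the space with norm $\sup e^{\theta|x|}[F]$. By Eq. (14), $|V_\pm F|\le C\varphi^2[F]$.

The inverse $G_m$ of $-\Delta+m^2$ has the kernel $\rho I_0(mr_<)K_0(mr_>)$, where $r_<=\min(r,\rho)$ and $r_>=\max(r,\rho)$. Standard bounds on Bessel functions give

$$\sqrt{1+r}\,[G_mW]\le Ce^{-r\operatorname{Re}m}\sup_{\rho\le1}|W|+C\int_1^\infty\sqrt\rho\,e^{-|r-\rho|\operatorname{Re}m}|W|\,d\rho. \tag{18}$$

This holds uniformly for $\operatorname{Re}m>0$, with $|m|$ bounded above and away from zero. In particular, $G_m$ preserves the weights $e^{\theta|x|}$ with $|\theta|<\operatorname{Re}m$, uniformly in $R$.

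As $R\to\infty$, Eq. (17) becomes the linearized NLSE on the line. There $\Delta=\partial_x^2$, $W_1=\varphi_0^2(2A+B)$ and $W_2=\varphi_0^2(A+2B)$. Its solutions (Kaup 1990), which can be checked by substitution, are

$$\begin{aligned}(A,B)&=e^{-mx}\big((m+T)^2,\,-\operatorname{sech}^2x\big),&m&=\pm m_1,\\ (A,B)&=e^{-mx}\big(-\operatorname{sech}^2x,\,(m+T)^2\big),&m&=\pm m_2.\end{aligned}\tag{19}$$

We shall use the following *limit argument* three times. Each auxiliary problem will have the form $F-\mathcal KF=F_0$ in a space $X_\theta$, possibly with scalar unknowns. Apart from terms of finite rank, $\mathcal K$ consists of Green's or Volterra operators applied to $V_\pm$.

Restricting $V_\pm$ to $|x|\le X$ changes $\mathcal K$ by $O(e^{-X/2})$, uniformly in $R$, and makes it compact. So the Fredholm alternative holds. For the same reason, a normalized sequence with $F-\mathcal KF\to0$ cannot tend to zero on all bounded $x$-intervals. By the Arzelà–Ascoli theorem, a subsequence converges to a nonzero solution of the homogeneous problem on the line.

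Consequently, if that limiting problem has only the zero solution, then $(1-\mathcal K)^{-1}$ exists and is uniformly bounded for large $R$. The solutions then converge locally to those on the line.

### 4.2. Small eigenvalues

Use the bilinear product $\langle F,G\rangle=\delta\int FG\,r\,dr$. Let $\vartheta$ be a smooth cutoff, equal to 0 below $1/2$ and to 1 above 1, and put $v=\vartheta\varphi'$.

We have $L_-\varphi=0$. Differentiating Eq. (3) gives the exact relation $L_+\varphi'=-\nu^2h\varphi'$. Hence

$$L_+v=\delta^2v_2,\qquad |v_2|\le Ce^{-|x|/4},\qquad v_2\to-(1-\tfrac54\varphi_0^2)\varphi_0'.$$

The operator $L_-$ is symmetric. The operator $L_+$ becomes symmetric with the extra weight $e^{-\Sigma}$, where $\Sigma=\int_R^r\kappa\nu\varphi^2dr$. On the support of $v$, $\Sigma=O(\delta)$. Put $v^*=e^{-\Sigma}v$.

Define operators $Q_\pm$ by the following problems, each with an unknown scalar $p_\pm$:

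$$L_+Q_+F=F-p_+v,\quad\langle Q_+F,v\rangle=0;\qquad L_-Q_-F=F-p_-\varphi,\quad\langle Q_-F,\varphi\rangle=0.$$

On the line, $L_+$ and $L_-$ are self-adjoint, with kernels spanned by $\varphi_0'$ and $\varphi_0$. By the limit argument, $Q_\pm$ map sources bounded by $e^{-|x|/4}$ into $X_{1/4}$, uniformly in $R$. Moreover,

$$Q_+\varphi\to-\tfrac12(\varphi_0+x\varphi_0'),\qquad Q_-v\to-\tfrac12x\varphi_0.$$

These limits give

$$\langle Q_+\varphi,\varphi\rangle\to-1,\qquad\langle Q_-v,v^*\rangle\to1,\qquad\langle v_2,v^*\rangle\to0.$$

Integration by parts, with $(re^{-\Sigma})'=he^{-\Sigma}$, gives

$$\langle v,\varphi\rangle=-2\delta+o(\delta),\qquad\langle\varphi,v^*\rangle=\tfrac43\delta+o(\delta).$$

Let $\Lambda=\omega^2\ne0$ be small, and write $f=c_1v+f_1$ with $\langle f_1,v\rangle=0$. The second equation in (16) is equivalent to $\langle f,\varphi\rangle=0$ together with $\omega g=c_2\varphi+\Lambda Q_-f$. The first is then equivalent to

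$$f_1=Q_+F,\qquad F\equiv c_2\varphi+\Lambda Q_-f-c_1\delta^2v_2,$$

together with $p_+=0$. The last condition reads $\langle F,v^*\rangle=\delta^2\langle f_1,e^{-\Sigma}v_2\rangle$.

In a fixed small disc of $\Lambda$, a Neumann series determines $f_1$, analytically in $\Lambda$ and linearly in $c_1,c_2$:

$$f_1=c_2Q_+\varphi+O\big(|\Lambda|(|c_1|+|c_2|)+\delta^2|c_1|\big).$$

The two scalar conditions become

$$\begin{aligned}\big[-2\delta+o(\delta)+O(\Lambda)\big]c_1+\big[-1+o(1)+O(\Lambda)\big]c_2&=0,\\ \big[\Lambda(1+o(1))+O(\Lambda^2)+o(\delta^2)\big]c_1+\big[\tfrac43\delta+o(\delta)+O(\Lambda)\big]c_2&=0.\end{aligned}$$

Their determinant is analytic, real for real $\Lambda$, and equal to

$$\Lambda-\tfrac83\delta^2+o(\delta^2)+o(1)\Lambda+O(\Lambda^2).$$

By Rouché's theorem, it has exactly one zero in a fixed small disc $|\Lambda|\le\omega_0^2$. Being unique, this zero is real, and it equals $\frac83\delta^2(1+o(1))$. This proves the second assertion of Theorem 2.

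If the first assertion failed, there would be a sequence of eigenvalues with $\operatorname{Im}\omega>0$ and $|\omega|>\omega_0$. Along a subsequence, either $\omega\to\omega_\infty\ne0$ or $|\omega|\to\infty$. We exclude these possibilities in turn.

### 4.3. Limits outside the continuous spectrum

Suppose $\omega_\infty\notin[1,\infty)$. Apply the limit argument in $X_0$ to $A=G_{m_1}W_1$, $B=G_{m_2}W_2$. It produces a nonzero decaying solution on the line.

Decay at $+\infty$ makes this solution a combination of those in Eq. (19) with $m=m_1$ and $m=m_2$. Here $\operatorname{Re}m_2\ge\operatorname{Re}m_1>0$ and $m_1,m_2\ne1$. Decay of $B$ at $-\infty$ eliminates the second solution, and decay of $A$ then eliminates the first. This is a contradiction.

### 4.4. Limits in the continuous spectrum

Suppose $\omega_\infty\ge1$, which includes the edge. Fix $\epsilon=1/20$ and work in the disc $|\omega-\omega_\infty|\le\epsilon^2$.

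Call solutions of $\Delta u=m_1^2u$ *free waves*. For them, $N=|u'|^2+(\omega_\infty-1+\epsilon^2)|u|^2$ satisfies $|N'|\le2(\nu+\epsilon)N$. Away from the origin, their Cauchy data therefore grow by at most $Ce^{2\epsilon|r-\rho|}$ between the points $\rho$ and $r$.

Let $u_1,u_2$ be the free waves with Cauchy data $(1,0)$ and $(0,1)$ at $R$. Fix $r_0>0$ so small that $I_0(m_1r_0)\ne0$ throughout the disc. On $r<r_0$, replace $u_i$ by $u_i(r_0)I_0(m_1r)/I_0(m_1r_0)$. The resulting functions are uniformly bounded in $X_{-1/4}$. A regular free wave with data $\mathbf d=(d_1,d_2)$ at $R$ equals $d_1u_1+d_2u_2$ on the whole half-line.

Let $\mathcal VW$ be the regular solution of $(-\Delta+m_1^2)A=W$ with $A(0)=0$. This Volterra operator is analytic in $\omega$ and real for real $\omega$. Its kernel obeys the above growth bound. Consider, in $X_{-1/4}$, the problem

$$A=d_1u_1+d_2u_2+\mathcal VW_1,\qquad B=G_{m_2}W_2. \tag{20}$$

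Its sources are $O(e^{-3|x|/4})$. In the limiting homogeneous problem, $A$ and $B$ are $O(e^{-|x|/2})$ at $-\infty$. The solution is therefore a multiple of the second one in Eq. (19) with $m=-m_2$. The component $B$ of that solution grows at $+\infty$, whereas $G_{m_2}W_2$ decays, so the multiple is zero.

By the limit argument, Eq. (20) is uniquely solvable, with uniform bounds. At $+\infty$, its component $A$ equals a free wave $\tilde u$ up to $O(e^{-x/2})$. Write the Cauchy data of $\tilde u$ at $R$ as $M(\omega)\mathbf d$. The $2\times2$ matrix $M$ is analytic and uniformly bounded in the disc, and it is real for real $\omega$.

On the line, the Wronskian $A_1A_2'-A_2A_1'+B_1B_2'-B_2B_1'$ of any two solutions is constant. Comparing its values at $\pm\infty$ shows that $\det M\to1$.

An eigenfunction with $\eta\equiv\operatorname{Im}\omega>0$ solves Eq. (20) with a nonzero regular free wave $u=d_1u_1+d_2u_2$, and its $\tilde u$ decays. Normalize $|\mathbf d|=1$ and put $J(\mathbf d)=\operatorname{Im}(\bar d_1d_2)$. Free waves obey $(r\operatorname{Im}\bar uu')'=-\eta r|u|^2$, hence

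$$J(\mathbf d)=-\eta\delta\int_0^R|u|^2r\,dr,\qquad J(M\mathbf d)=\eta\delta\int_R^\infty|\tilde u|^2r\,dr\ge0.$$

Cauchy's estimate gives $M(\omega)=M(\operatorname{Re}\omega)+O(\eta)$. A real matrix multiplies $J$ by its determinant, so

$$J(M\mathbf d)=(1+o(1))J(\mathbf d)+O(\eta).$$

Dividing by $\eta$, we conclude that $\delta\int_0^R|u|^2r\,dr$ is bounded.

However, along a subsequence, $u(R+x)$ converges locally to a nonzero solution of $u''=(1-\omega_\infty)u$. This limit is trigonometric or linear, so it is not square integrable on $x<0$. Fatou's lemma gives a contradiction.

### 4.5. Large eigenvalues

Suppose $\lambda\equiv|\omega|^{1/2}\to\infty$. Use the coordinate $y=\lambda r$, also in the definition of $[\,\cdot\,]$. The constants $m_j/\lambda$ have moduli tending to 1, and $\operatorname{Re}m_2/\lambda\ge1/2$. Both sources in Eq. (17) take the form

$$-2\gamma(A_y+B_y)+O(\varphi^2\lambda^{-2})(|A|+|B|),\qquad\gamma=\frac{\kappa\varphi^2}{4y}.$$

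Make the gauge transformation $(A,B)=e^\chi(\tilde A,\tilde B)$, with $\chi_y=\vartheta(y)\gamma$. For $y\ge1$, it removes $\tilde A_y$ from the first source. Put $S=[\tilde A]+[\tilde B]$. By Eq. (14), the new sources satisfy, for $y\ge1$,

$$|\tilde W_1|\le C\varphi^2\big(y^{-1}[\tilde B]+(y^{-2}+\lambda^{-2})S\big),\qquad|\tilde W_2|\le C\varphi^2(y^{-1}+\lambda^{-2})S.$$

For $y\le1$, both are at most $C\varphi^2S$.

Let $\mathcal N=\sup\sqrt{1+y}\,S$, which is finite for an eigenfunction. Since $|\varphi_y|\le C\varphi/\lambda$, the estimate (18) gives

$$\sqrt{1+y}\,[\tilde B]\le C\mathcal N\varphi^2\big((1+y)^{-1}+\lambda^{-2}\big).$$

Insert this into $\tilde W_1$ and apply Eq. (18) again:

$$\sqrt{1+y}\,[\tilde A]\le C\mathcal N\Big(\sup_{y\le1}\varphi^2+\int_1^\infty\varphi^2(y^{-2}+\lambda^{-2})\,dy\Big).$$

Splitting at $r=R/2$ shows that both right-hand sides are at most $C\mathcal N(e^{-R/2}+\lambda^{-1})$. Hence $\mathcal N=0$, a contradiction. Theorem 2 is proved. ∎

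In the original time, the frequency of the internal mode is

$$\Omega\omega_1=\big(1+o(1)\big)\,\beta\sqrt{\frac{\Omega}{3q_c}}.$$

The leading term agrees with the frequency obtained by linearizing the moment equations of GM about their fixed point.

## 5. Conclusion

The approximate balance between PSRS and a linear SOD gradient has been replaced by an exact threshold. For any positive $\alpha,\beta,\mu$, solitons exist at all frequencies

$$\frac{5\alpha\beta}{16\mu}<\Omega<\frac{\alpha\beta}{2\mu},$$

and there are none at or below the lower limit. As $\Omega$ approaches that limit, the solitons recede from the zero-dispersion point according to Eq. (15) and tend to the sech profile. Close to it, they are all spectrally stable. Thus spectrally stable solitons exist for every positive PSRS strength and every positive $\beta$.

Spectral stability has been proved only in a neighborhood of the threshold, whose size was not estimated. Uniqueness of the soliton, the range $\mu\ge8\mu_*/5$, and nonlinear stability remain open.
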